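\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{A short proof of Kim's formulas for generalized $q$-Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Qbinom}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sop}{\mathcal{SOP}}

\begin{document}

\begin{abstract}
  We give a short proof of Kim's enumeration formula for the $(t,q)$-Euler
  numbers, working directly from their continued fraction. The only idea needed
  is that an injective $q$-difference operator sends three power series into a
  two-dimensional space. We also recover Kim's explicit double sum, his
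  expression in terms of overpartitions, and his formulas for $t=\pm q^r$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euler numbers} are the coefficients of $x^n/n!$ in $\sec x+\tan x$, and
they count alternating permutations. Han, Randrianarivony, and Zeng \cite{HRZ}
introduced a $q$-analogue $E_n(q)$ of these numbers. Kim \cite{Kim} added a
second parameter by defining the \emph{$(t,q)$-Euler numbers} through
\begin{equation}\label{eq:def}
  \sum_{n\geq0} (1-q)^{2n}E_n(t,q)\,x^n =
  \cfrac{1}{1-\cfrac{\lambda_1x}{1-\cfrac{\lambda_2x}{\cdots}}},
  \qquad \lambda_h=(1-q^h)(1-tq^h).
\end{equation}
For $t=1$ and $t=q$ these are the $q$-secant numbers $E_{2n}(q)$ and the
$q$-tangent numbers $E_{2n+1}(q)$. For $k\geq0$ and any integer $n$ we write
\[
  (a;q)_k=\prod_{i=0}^{k-1}(1-aq^i),\qquad
  \Qbinom{n}{k}{q}=\frac{(q^{n-k+1};q)_k}{(q;q)_k},
\]
and a $q$-binomial coefficient with negative lower index is $0$.

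Our purpose is to give simple proofs of the main results of \cite{Kim}. We state
them with their original numbers.

\begin{thm}[Kim]\label{thm:main}
Let the polynomials $T_k=T_k(t,q)$ be given by $T_0=1$ and
\begin{equation}\label{eq:rec}
  T_k=T_{k-1}+(1+t)(-q)^{k^2}+(1-t^2)\sum_{i=1}^{k-1}(-q)^{k^2-i^2}T_{i-1}
  \qquad(k\geq1).
\end{equation}
Then, for $n\geq0$,
\[
  E_n(t,q)=\frac{1}{(1-q)^{2n}}\sum_{k=0}^n
  \left(\binom{2n}{n-k}-\binom{2n}{n-k-1}\right)t^kq^{k(k+1)}T_k(t^{-1},q^{-1}).
\]
\end{thm}

When $t=\pm1$ the last term of \eqref{eq:rec} vanishes, so that
\begin{equation}\label{eq:pm1}
  T_k(1,q)=\sum_{j=-k}^k(-q)^{j^2},\qquad T_k(-1,q)=1.
\end{equation}
These two cases are the $q$-secant formula of Josuat-Verg\`es \cite{JV} and, in
base $q^2$, the formula of Touchard \cite{Touchard} and Riordan \cite{Riordan}.
For general $t$ there is a double sum.

\begin{cor}[Kim]\label{cor:sum}
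For $k\geq0$,
\[
  T_k(t,q)=\sum_{j=0}^k\sum_{i=0}^j(-1)^{j+i}t^{2i}q^{j^2+i^2+i}
  \Qbinom{k-j}{i}{q^2}
  \left(\Qbinom{k-i}{j-i}{q^2}+t\Qbinom{k-i-1}{j-i-1}{q^2}\right).
\]
\end{cor}

The second main result treats $t=\pm q^r$ for all integers $r$.

\begin{thm}[Kim]\label{thm:int}
Let $\epsilon=\pm1$, so that $T_k(\epsilon,q)$ is given by \eqref{eq:pm1}. If
$b\geq0$ and $k\geq1$, then
\begin{equation}\label{eq:pos}
  T_k(\epsilon q^b,q)=
  \sum_{i=0}^{k-1}\frac{q^{i(2k+1)}}{(\epsilon q;q)_b}\Qbinom{b}{i}{q^2}
  T_{k-i}(\epsilon,q)
  +\sum_{i=0}^{b-1}\frac{(\epsilon q;q)_i}{(\epsilon q;q)_b}q^{k(2k+2i+1)}
  \Qbinom{b-i-1}{k-1}{q^2}.
\end{equation}
If $b\geq1$ and $k\geq0$, then
\begin{multline}\label{eq:neg}
  T_k(\epsilon q^{-b},q)=
  (\epsilon q^{1-b};q)_b\sum_{i=0}^{k-1}(-q)^{i(2k-2b-i+2)}
  \Qbinom{b+i-1}{i}{q^2}T_{k-i}(\epsilon,q)\\
  +\sum_{i=0}^{b-1}(\epsilon q^{1-b};q)_i(-q)^{k(k-2b+2)+2i}
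  \Qbinom{k+i-1}{i}{q^2}.
\end{multline}
\end{thm}

The two signs give the four formulas of \cite[Theorem~1.3]{Kim}. For
$\epsilon=1$ the first sum in \eqref{eq:neg} drops out, because
$(q^{1-b};q)_b=0$.

We know of two earlier routes to these results for general $t$. Kim's proof of
Theorem~\ref{thm:main} converts marked Dyck paths into
$\delta_k$-configurations, applies a bijection from
\cite[Proposition~4.1]{JVKim}, and ends with an involution based on a list of
eighteen local patterns. The other route starts from a formula for the moments of
the Al-Salam--Chihara polynomials \cite[Theorem~6.1.1]{JVPASEP}. Kim and Stanton
reproved that formula from the Askey--Wilson moments and by involutions
\cite{KS}, and later from $q$-Hermite mixed moments and connection coefficients
\cite{KS2}. Its specialization is then matched with Corollary~\ref{cor:sum} by
means of hypergeometric series; see \cite{KS} and \cite[Section~7]{Kim}.

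The work closest to ours in method concerns special values of $t$.
Josuat-Verg\`es and Kim \cite{JVKim} used a functional equation for a T-fraction
in a different family, which shares the case $t=1$ with \eqref{eq:def}. We take
from them the idea of looking for such an equation. Prodinger \cite{Prodinger}
treated $t=q^b$, $b\geq0$, with Heine's transformation. For $t=0$ and $t=1$ he
also gave inductive proofs from explicit formulas for products of tails of the
T-fraction, with a computer verification when $t=1$.

We use the same products of tails, but we never evaluate them. Their generating
function satisfies a first-order $q$-difference equation, and comparing this
equation with a rescaled copy of itself gives Theorem~\ref{thm:main}. The proof
quotes no earlier result and uses no bijection, orthogonal polynomial, or
$q$-series identity. Corollary~\ref{cor:sum} and Theorem~\ref{thm:int} need in
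addition only the $q$-binomial theorem \cite[Theorem~3.3]{Andrews}: for $m\geq0$,
\begin{equation}\label{eq:qbin}
  (-z;q^2)_m=\sum_{i\geq0}q^{i(i-1)}\Qbinom{m}{i}{q^2}z^i,\qquad
  \frac1{(z;q^2)_{m+1}}=\sum_{i\geq0}\Qbinom{m+i}{i}{q^2}z^i.
\end{equation}

Section~\ref{sec:T} sets up the $q$-difference equation, and
Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:sum}. Section~\ref{sec:sop}, which is not used elsewhere,
recovers Kim's combinatorial expression for $T_k$. Theorem~\ref{thm:int} is
proved in Section~\ref{sec:int}, and Section~\ref{sec:remarks} contains two
remarks on the method.

\section{Interpretation of $E_n(t,q)$ using a T-fraction}
\label{sec:T}

All series are formal, with coefficients in $\K=\mathbb{Q}(t,q)$. For $h\geq0$
define $R_h\in\K[[z]]$ by
\begin{equation}\label{eq:tail}
  R_h=\cfrac{1}{1+z-\cfrac{\lambda_{h+1}z}{1+z-\cfrac{\lambda_{h+2}z}{\cdots}}},
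  \qquad\text{so that}\qquad
  (1+z)R_h=1+\lambda_{h+1}zR_hR_{h+1}.
\end{equation}
A continued fraction of this shape is called a \emph{T-fraction}. We write
\[
  G(z)=R_0=\sum_{k\geq0}S_kz^k .
\]
The first lemma is well known \cite[Lemma~1.2]{JVKim}. We prove it with the
substitution used in \cite[Section~7]{Prodinger}.

\begin{lem}\label{lem:ballot}
For $n\geq0$,
\[
  (1-q)^{2n}E_n(t,q)=\sum_{k=0}^n
  \left(\binom{2n}{n-k}-\binom{2n}{n-k-1}\right)S_k.
\]
\end{lem}
\begin{proof}
Dividing each level of $R_0$ by $1+z$ shows that $(1+z)G(z)$ is the continued
fraction \eqref{eq:def} at $x=z/(1+z)^2$. Hence
\[
  (1-z)(1+z)^{2n}G(z)=\sum_{m\geq0}(1-q)^{2m}E_m(t,q)\,z^m(1-z)(1+z)^{2(n-m)-1}.
\]
Compare the coefficients of $z^n$. On the right only $m=n$ contributes, since the
term $m=n-d$ with $d\geq1$ has the factor $\binom{2d-1}{d}-\binom{2d-1}{d-1}=0$.
\end{proof}

Now put
\[
  F_h=(tq;q)_h\,z^hR_0R_1\cdots R_h,\qquad F(y,z)=\sum_{h\geq0}F_hy^h.
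\]
Then $F(0,z)=G(z)$. Since $z^h$ divides $F_h$, the series $F$ lies in
$\K[y][[z]]$; that is, the coefficient of each power of $z$ is a polynomial in
$y$.

\begin{lem}\label{lem:F}
The series $F$ satisfies
\begin{equation}\label{eq:F}
  (1+tqzy^2)F(qy,z)-(1-y)(1-zy)F(y,z)=y.
\end{equation}
\end{lem}
\begin{proof}
Set $F_{-1}=0$. Multiplying the relation in \eqref{eq:tail} by
$(tq;q)_hz^hR_0\cdots R_{h-1}$ gives
\[
  (1+z)F_h=\delta_{h,0}+z(1-tq^h)F_{h-1}+(1-q^{h+1})F_{h+1}\qquad(h\geq0).
\]
Multiply by $y^{h+1}$ and sum over $h$. The result is
\[
  (1+z)yF(y,z)=y+zy^2\bigl(F(y,z)-tqF(qy,z)\bigr)+F(y,z)-F(qy,z),
\]
which is \eqref{eq:F}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sum}}
\label{sec:proofs}

The substitution $(y,z)\mapsto(y/q,q^2z)$ fixes the first coefficient in
\eqref{eq:F}, and changes the second from $(1-y)(1-zy)$ to $(1-y/q)(1-qzy)$. To
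compare the two equations we take one factor from each product, and define a
$\K[[z]]$-linear operator $L$ on $\K[y][[z]]$ by
\[
  (LW)(y,z)=(1+tqzy^2)W(qy,z)-(1-y)(1-qzy)W(y,z).
\]
This operator is injective. Indeed, if $w(y)z^m$ is the lowest nonzero term of
$W$, then the coefficient of $z^m$ in $LW$ is $w(qy)-w(y)+yw(y)$, a polynomial of
degree $\deg w+1$.

\begin{prop}\label{prop:G}
The T-fraction $G$ satisfies
\begin{equation}\label{eq:G}
  (1+tqz)G(z)-q^2z(t+qz)G(q^2z)=1-qz.
\end{equation}
\end{prop}
\begin{proof}
Let $A=(1-zy)F(y,z)$ and $B=(q-y)F(y/q,q^2z)$. Then
\begin{equation}\label{eq:images}
  LA=y(1-qzy),\qquad LB=y(1-y),\qquad L1=y\bigl(1+qz-(1-t)qzy\bigr).
\end{equation}
The first equality is \eqref{eq:F} multiplied by $1-qzy$. The second is
\eqref{eq:F} at $(y/q,q^2z)$ multiplied by $q(1-y)$. The third follows from the
definition of $L$.

All three images are combinations of $y$ and $y^2$, so they are linearly
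dependent. Explicitly,
\[
  (1+tqz)(1-qzy)-qz(t+qz)(1-y)=(1-qz)\bigl(1+qz-(1-t)qzy\bigr).
\]
As $L$ is injective, we conclude that $(1+tqz)A-qz(t+qz)B=1-qz$. Now set $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Comparing coefficients in \eqref{eq:G} gives $S_0=1$, $S_1=tq^2-(1+t)q$, and
\begin{equation}\label{eq:S3}
  S_{k+1}=tq(q^{2k+1}-1)S_k+q^{2k+1}S_{k-1}\qquad(k\geq1).
\end{equation}
On the other hand, $T_0=1$ and $T_1=1-(1+t)q$. Add $q^{2k+1}$ times
\eqref{eq:rec} to the same equation with $k+1$ in place of $k$. Since
$(-q)^{(k+1)^2}=-q^{2k+1}(-q)^{k^2}$, the two terms $(1+t)(-q)^{k^2}q^{2k+1}$ and
$(1+t)(-q)^{(k+1)^2}$ cancel, as do the summands with $i<k$. What remains is
\begin{equation}\label{eq:T3}
  T_{k+1}=(1-q^{2k+1})T_k+t^2q^{2k+1}T_{k-1}\qquad(k\geq1).
\end{equation}
Replace $(t,q)$ by $(t^{-1},q^{-1})$ in \eqref{eq:T3} and multiply by
$t^{k+1}q^{(k+1)(k+2)}$. This shows that $t^kq^{k(k+1)}T_k(t^{-1},q^{-1})$
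satisfies \eqref{eq:S3}. It also agrees with $S_k$ for $k=0,1$. Therefore
\begin{equation}\label{eq:ST}
  S_k=t^kq^{k(k+1)}T_k(t^{-1},q^{-1})\qquad(k\geq0),
\end{equation}
and Lemma~\ref{lem:ballot} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Let $\T(z)=\sum_{k\geq0}T_kz^k$. By \eqref{eq:T3} and the values of $T_0$ and
$T_1$,
\[
  \T(z)=\frac{1-tqz}{1-z}-\frac{qz(1-t^2q^2z)}{1-z}\,\T(q^2z).
\]
The last term is divisible by $z$, so we may iterate and obtain
\[
  \T(z)=\sum_{j\geq0}\left((-q)^{j^2}z^j+t(-q)^{(j+1)^2}z^{j+1}\right)
  \frac{(t^2q^2z;q^2)_j}{(z;q^2)_{j+1}}.
\]
Thus $T_k=\sum_{j=0}^k(-q)^{j^2}\bigl(c(j,k-j)+t\,c(j-1,k-j)\bigr)$, where
$c(-1,n)=0$ and, for $m\geq0$, $c(m,n)$ is the coefficient of $z^n$ in
$(t^2q^2z;q^2)_m/(z;q^2)_{m+1}$. By \eqref{eq:qbin},
\[
  c(m,n)=\sum_{i=0}^m(-t^2)^iq^{i^2+i}\Qbinom{m}{i}{q^2}\Qbinom{m+n-i}{n-i}{q^2}
  =\sum_{i=0}^m(-t^2)^iq^{i^2+i}\Qbinom{n}{i}{q^2}\Qbinom{m+n-i}{m-i}{q^2}.
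\]
Here both products of binomial coefficients vanish if $i>n$, and otherwise both
equal the $q^2$-multinomial coefficient with parts $i$, $m-i$, $n-i$.
Substituting the last expression into the formula for $T_k$ proves the corollary.
\end{proof}

\section{Self-conjugate overpartitions}
\label{sec:sop}

The three-term recurrence \eqref{eq:T3} also explains Kim's combinatorial
expression for $T_k$.

\begin{defn}
An \emph{inner corner} of a Ferrers diagram is a cell whose removal leaves a
Ferrers diagram. Let $\sop(k)$ be the set of Ferrers diagrams in the $k\times k$
square with some inner corners marked, such that both the diagram and the set of
marks are symmetric about the main diagonal. If $\nu\in\sop(k)$ has $N$ cells,
$d$ diagonal cells, and $m$ marks, its \emph{weight} is
$\omega(\nu)=(-1)^{d+\lfloor m/2\rfloor}t^mq^N$.
\end{defn}

\begin{thm}[{\cite[Theorem~4.1]{Kim}}]
For $k\geq0$, we have $T_k(t,q)=\sum_{\nu\in\sop(k)}\omega(\nu)$.
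\end{thm}
\begin{proof}
The sum is $1$ for $k=0$ and $1-q-tq$ for $k=1$. Let $k\geq1$ and
$\nu\in\sop(k+1)\setminus\sop(k)$. The first row and column of $\nu$ form a hook
of $2k+1$ cells, and deleting it leaves some $\nu'\in\sop(k)$. If the two ends of
the hook are unmarked, then $\nu'$ is arbitrary and
$\omega(\nu)=-q^{2k+1}\omega(\nu')$. The two ends can be marked exactly when
$\nu'\in\sop(k-1)$, and if they are, then
$\omega(\nu)=t^2q^{2k+1}\omega(\nu')$. Hence the sum satisfies \eqref{eq:T3}.
\end{proof}

\section{Formulas for $T_k(\pm q^r,q)$}
\label{sec:int}

Like Kim, we deduce Theorem~\ref{thm:int} from a functional equation in $t$. He
proved this equation by moving marks in overpartitions. Here it is a second
linear relation among images of $L$.

\begin{lem}[{\cite[Corollary~4.2]{Kim}}]\label{lem:shift}
For $k\geq1$,
\[
  (1-tq)T_k(tq,q)=T_k(t,q)+t^2q^{2k+1}T_{k-1}(t,q).
\]
\end{lem}
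\begin{proof}
Let $C$ be the series obtained from $F$ by replacing $(t,z)$ with $(t/q,qz)$.
Then \eqref{eq:F} says that $LC=y$. By \eqref{eq:images} we have
$(1-t)LA+(t+qz)LC=L1$, and hence
\[
  (1-t)A+(t+qz)C=1.
\]
Set $y=0$, replace $t$ by $tq$, and take the coefficient of $z^k$. Writing
$S_k=S_k(t)$, we get
\[
  (tq-1)S_k(tq)=tq^{k+1}S_k(t)+q^kS_{k-1}(t).
\]
To finish, insert \eqref{eq:ST}, divide by $t^{k+1}q^{(k+1)^2}$, and replace
$(t,q)$ by $(t^{-1},q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
For $k=0$ both sides of \eqref{eq:neg} equal $1$, so we may assume $k\geq1$. In
terms of $H(t)=\sum_{j\geq1}q^{-j(j+2)}T_j(t,q)z^j$, Lemma~\ref{lem:shift} reads
\[
  (1-tq)H(tq)=(1+t^2z)H(t)+t^2z.
\]
Induction on $b\geq0$ gives
\begin{equation}\label{eq:iter}
  (tq;q)_bH(tq^b)=(-t^2z;q^2)_bH(t)
  +\sum_{i=0}^{b-1}(tq;q)_i\,t^2q^{2i}z\,(-t^2q^{2i+2}z;q^2)_{b-i-1}.
\end{equation}
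The coefficients are polynomials in $t$, so we may specialize $t$.

First let $t=\epsilon$. Take the coefficient of $z^k$ using the first expansion
in \eqref{eq:qbin}, and multiply by $q^{k(k+2)}/(\epsilon q;q)_b$. This gives
\eqref{eq:pos}, because the exponents of $q$ in the two sums are
\begin{align*}
  i(i-1)-(k-i)(k-i+2)+k(k+2)&=i(2k+1),\\
  2i+(2i+2)(k-1)+(k-1)(k-2)+k(k+2)&=k(2k+2i+1).
\end{align*}

Next let $t=\epsilon q^{-b}$ with $b\geq1$, and solve \eqref{eq:iter} for $H(t)$:
\[
  H(\epsilon q^{-b})=
  \frac{(\epsilon q^{1-b};q)_b}{(-q^{-2b}z;q^2)_b}H(\epsilon)
  -\sum_{i=0}^{b-1}\frac{(\epsilon q^{1-b};q)_i\,q^{2i-2b}z}{(-q^{-2b}z;q^2)_{i+1}}.
\]
Take the coefficient of $z^k$ using the second expansion in \eqref{eq:qbin}, and
multiply by $q^{k(k+2)}$. This gives \eqref{eq:neg}, because
$\Qbinom{k+i-1}{k-1}{q^2}=\Qbinom{k+i-1}{i}{q^2}$ and the monomials in the two
sums are
\begin{align*}
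  (-q^{-2b})^i\,q^{k(k+2)-(k-i)(k-i+2)}&=(-q)^{i(2k-2b-i+2)},\\
  -q^{2i-2b}(-q^{-2b})^{k-1}q^{k(k+2)}&=(-q)^{k(k-2b+2)+2i}.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Equations like \eqref{eq:F} and \eqref{eq:G} are familiar in this subject. The
variable $y$ is the usual catalytic variable recording the height of a lattice
path. Functional equations are applied to related weighted paths in \cite{JVR},
and the case $t=0$ is treated with a $q$-difference operator in
\cite[Section~5.5]{Cigler}. Up to a change of variable and an elementary factor,
$G$ is the Stieltjes function of a family of Al-Salam--Chihara polynomials. Such
functions are known to satisfy first-order difference equations coming from the
weight function; see for example \cite{Witte}. The contribution of this paper is
the direct derivation of \eqref{eq:G} and Lemma~\ref{lem:shift} by linear
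dependence, together with the observation that \eqref{eq:G} is Kim's recurrence
in another form.

Kim \cite[Problem~2]{Kim} also asks about the weights
$\lambda_h=(1-uq^h)(1-tq^h)$. For these the proof of Lemma~\ref{lem:F} gives
\[
  (u+tqzy^2)F(qy,z)-(1-y)(1-zy)F(y,z)=y-(1-u)G(z).
\]
The unknown series $G$ disappears from the right-hand side only when $u=1$. This
is why the relation in Proposition~\ref{prop:G} is linear in $G$, and why the
argument does not extend as it stands to general $u$.

\end{document}
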